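\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Prophet Inequality from Unlabeled Samples:\\ How Much Do More Samples Cost?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the single-choice prophet inequality in which the decision-maker is given $k$ samples from each of $n$ unknown distributions, mixed into one unlabeled pool. For $k=1$ the optimal competitive-ratio is $\frac12$ \citep{RWW20}. For sufficiently large $k$, \citet{Ezra24} placed it between roughly $0.433$ and $0.4997$.

We prove that the ratio is bounded away from $\frac12$ for \emph{every} $k\ge2$. We then show that it converges as $k\to\infty$, identify the limit $\gamma^*$ as the value of a game without samples, and give algorithms that approach $\gamma^*$. The constant $\gamma^*$ is computable and satisfies
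$$0.463\le\gamma^*\le\frac{1}{2e-4\sqrt{e-2}}<0.4887 .$$
The lower bound comes from a comparison-based algorithm with two thresholds and one coin flip. For large $k$, no comparison-based algorithm exceeds $\frac{e}{e+3}+o(1)\approx0.4754$.
\end{abstract}

\section{Introduction}

A prophet inequality \citep{KS77} compares a decision-maker, who inspects independent rewards one at a time and may keep just one, with a prophet who always takes the largest. When the distributions are known, the decision-maker can secure half of the prophet's expected reward, and in general no more.

\citet{AKW14} replaced knowledge of the distributions by access to samples. \citet{RWW20} proved that one sample per distribution already yields the ratio $\frac12$. Their algorithm uses only the largest sample, so it works even when the samples do not say which distribution they came from.

\citet{Ezra24} discovered that enlarging such an unlabeled pool can hurt. With $k$ samples per distribution and $k$ above an unspecified constant $k_0$, no algorithm beats $0.4997$. On the positive side, he showed that a static threshold at a fixed rank of the pool achieves about $0.433$, and that this is optimal for such thresholds. To our knowledge these are the best bounds to date. They leave open the following question:
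\emph{For which $k$ is the ratio $\frac12$ lost, and what is the optimal ratio when $k$ is large?}

\subsection{Our Results and Techniques}
Let $\alpha_k^*$ denote the optimal competitive-ratio with $k$ unlabeled samples per distribution. Our first result shows that one can take $k_0=2$, and improves the constant for large $k$.

\paragraph{Main Result 1 (Section~\ref{sec:hard}):} \textit{There is a constant $c<\frac12$ such that $\alpha_k^*\le c$ for all $k\ge2$. For all sufficiently large $k$, $\alpha_k^*<0.4887$.}

\medskip
As in \citep{Ezra24}, the difficulty is a huge reward that is too rare to be sampled and may wait in the last box. When all other positive values are almost equal, it forces a $\frac12$-competitive algorithm to stop with probability exactly $\frac12$ in the limit. For fixed $k$ this is a polynomial identity in the parameters of the instance. Three of its coefficients show that some stopping probability must equal $1+\frac1k$.

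For large $k$ we remove the samples altogether. A little noise erases everything the pool says about the instance except the \emph{sum} of the distributions, and Ramsey's theorem erases the positions of the boxes. What remains is a linear program, and four of its constraints give the bound.

\paragraph{Main Result 2 (Section~\ref{sec:ordinal}):} \textit{An ordinal (comparison-based) algorithm achieves a competitive-ratio of $0.463-o(1)$. No ordinal algorithm, even an adaptive and randomized one, achieves more than $\frac{e}{e+3}+o(1)\approx0.4754$.}

\medskip
A static threshold stops much more often when the probability mass above it sits in one box than when that mass is spread over many. Our algorithm narrows this difference by skipping, with probability $\frac12$, the first value above a low threshold. A second, high threshold marks the values that are never skipped.

\paragraph{Main Result 3 (Section~\ref{sec:limit}):} \textit{The limit $\gamma^*=\lim_{k\to\infty}\alpha_k^*$ exists and equals the infimum of the values of the linear programs above. It can be computed to any precision.}

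\medskip
Thus the reduction behind our hardness result loses nothing. The matching algorithm estimates the sum of the distributions from the pool and follows an optimal solution of the corresponding program. We do not obtain a closed form for $\gamma^*$, and the explicit bounds we prove are $0.463\le\gamma^*<0.4887$.

\subsection{Related Work}
The closest work is \citep{Ezra24}, which introduced the model. We reuse its unsampled large reward, its instances made of a deterministic box followed by $\{0,1\}$-valued boxes, and its idea of masking sample counts with an additional box. We also follow it in analyzing algorithms through stochastic domination.

\citet{Fu22} studied oblivious online contention resolution. They showed that an even mixture of ``accept the first active element'' and ``accept the second'' is $\frac1e$-selectable, and that this is optimal. The algorithm of Section~\ref{sec:ordinal} is their mixture with a second threshold added, and it needs a different analysis. Our use of Ramsey's theorem follows their optimality proof, which in turn builds on \citet{CDFS19}.

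With \emph{labeled} samples, additional samples cannot hurt. \citet{CZ24} showed that constantly many per distribution suffice to approach the full-information guarantee in several arrival models. \citet{EFT24} studied algorithms that know the distributions but do not see which one generated each online value.

\section{Preliminaries}
An instance $F=F_1\times\dots\times F_n$ consists of $n$ boxes with independent nonnegative values $v_i\sim F_i$ of finite mean. An algorithm first receives a multi-set $S$ formed by $k$ independent samples from each $F_i$. It then sees $v_1,\dots,v_n$ in order and may irrevocably select the current value. It may be randomized, and it knows $k$, $n$ and the index of the current box. Writing $\alg$ also for the selected value ($0$ if there is none), we define
$$\alpha_k(\alg)=\inf_{n,F}\frac{\E[\alg]}{\E[\max_i v_i]},\qquad \alpha_k^*=\sup_{\alg}\alpha_k(\alg).$$
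An algorithm is \emph{ordinal} if it accesses samples and values only by comparing them with one another. Terms written $o(1)$ vanish as $k\to\infty$, uniformly in $n$ and $F$.

Two conventions apply to the algorithms we design. Ties are broken by independent uniform tags, so the distributions may be treated as atomless. The algorithm may also append dummy boxes, worth $0$ and ranked below all real values, and generate their samples itself. Hence $n$ may be assumed to exceed any given constant. We write
$$g(x)=\sum_i\Pr[v_i>x].$$

\paragraph{Probability definitions and tools.}
We denote total variation distance by $\delta_{TV}$. Recall that $\Pr[\max_iv_i>x]\ge1-e^{-g(x)}$. Also, if $\Pr[\alg>x]\ge\gamma\Pr[\max_iv_i>x]$ for all $x\ge0$, then integration gives $\E[\alg]\ge\gamma\,\E[\max_iv_i]$. We use two classical theorems.

\begin{theorem}[\citealp{Hoeffding56}]\label{thm:hoeffding}
If $L$ is a sum of $n$ independent Bernoulli variables with $\E[L]=\ell$, and $j$ is an integer with $\ell\le j\le n$, then $\Pr[L\le j]\ge\Pr[\Bin(n,\ell/n)\le j]$.
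\end{theorem}
Adding variables that are identically zero and letting $n\to\infty$ gives
\begin{equation}\label{eq:psi}
\Pr[L\le1]\ge\psi(\ell):=(1+\ell)e^{-\ell}\qquad\text{whenever }\ell\le1 .
\end{equation}

\begin{theorem}[\citealp{Ramsey30}]\label{thm:ramsey}
For all $m,q$ there is an $n$ with the following property. For every $q$-coloring of the subsets of $[n]$ of size at most $m$, there is a set $H\subseteq[n]$ of size $m$ in which any two subsets of equal size have the same color.
\end{theorem}

The next lemma is the concentration step of \citep{Ezra24}.
\begin{lemma}\label{lem:quantile}
Fix $t>0$, let $n\ge t+1$, and let $T$ be the $\lceil tk\rceil$-th highest sample. Then $|g(T)-t|\le k^{-1/3}$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
The number of samples above $x$ has mean $kg(x)$ and variance at most $kg(x)$. Choose $x^\pm$ with $g(x^\pm)=t\pm k^{-1/3}$. By Chebyshev's inequality, with probability $1-O(k^{-1/3})$ at least $\lceil tk\rceil$ samples exceed $x^+$ and fewer than $\lceil tk\rceil$ exceed $x^-$. In that case $x^+<T\le x^-$.
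\end{proof}

\section{Hardness of Approximation}\label{sec:hard}
This section proves that $k=1$ is the only pool size for which $\frac12$ is attainable.

\begin{theorem}\label{thm:hard}
There exists $c<\frac12$ such that $\alpha_k^*\le c$ for every $k\ge2$. Moreover,
$$\limsup_{k\to\infty}\alpha_k^*\le\frac1{2e-4\sqrt{e-2}}<0.4887 .$$
\end{theorem}

We begin by isolating the effect of an unsampled reward.

\begin{lemma}\label{lem:hidden}
Let $\alpha_k(\alg)\ge\alpha$, and let $F$ be a bounded instance whose last box is identically $0$. Then on $F$, the algorithm reaches the last box with probability at least $\alpha$.
\end{lemma}
\begin{proof}
Let $R$ be this probability and let $B$ bound the values. Change the last box to have value $p^{-2}$ with probability $p$, and $0$ otherwise. The pool changes with probability at most $kp$, so the algorithm now earns at most $B+(R+kp)/p$. The prophet earns at least $1/p$. Hence $\alpha\le pB+R+kp$, and we let $p\to0$.
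\end{proof}

We next handle each fixed $k$. The proof uses only instances with four boxes.

\begin{lemma}\label{lem:fixed}
For every $k\ge2$ it holds that $\alpha_k^*<\frac12$.
\end{lemma}
\begin{proof}
Suppose not. For each $\eta\in(0,\frac12)$ take an algorithm with ratio at least $\frac12-\eta^2$, and run it on the instances
$$v_1=1-\eta,\qquad v_2\sim\Ber(p),\qquad v_3\sim\Ber(q),\qquad v_4=0,\qquad p,q\in[0,1].$$
The pool is determined by the number $t\in\{0,\dots,2k\}$ of ones in it. Let $s_\eta(a,b,t)$ be the probability of selecting a positive value given $v_2=a$, $v_3=b$ and $t$. Let $\bar s_\eta(p,q)$ be its expectation under the instance with parameters $p,q$.

All values are at most $1$ and the prophet gets at least $1-\eta$. Together with Lemma~\ref{lem:hidden}, this gives
\begin{equation}\label{eq:squeeze}
(\tfrac12-\eta^2)(1-\eta)\le\bar s_\eta(p,q)\le\tfrac12+\eta^2 .
\end{equation}
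When $(p,q)=(1,0)$, we have $t=k$ and the prophet gets $1$. The decision on $v_1$ cannot depend on later values, so $v_1$ is selected with probability $s_\eta(0,0,k)$. Therefore $\bar s_\eta(1,0)-\eta\, s_\eta(0,0,k)\ge\frac12-\eta^2$, and \eqref{eq:squeeze} gives $s_\eta(0,0,k)\le2\eta$.

Each $s_\eta$ lies in the same finite-dimensional cube. Let $s$ be a limit point as $\eta\to0$, and put $d=s-\frac12$. Then $d\le\frac12$ everywhere and $d(0,0,k)=-\frac12$. By \eqref{eq:squeeze}, $d$ has expectation $0$ for all $p,q$. Substituting $p=\frac x{1+x}$ and $q=\frac y{1+y}$ and clearing denominators, we obtain the polynomial identity
$$\sum_{a,b\in\{0,1\}}\ \sum_{i,j=0}^k\binom ki\binom kj\,d(a,b,i+j)\,x^{a+i}y^{b+j}=0 .$$
The coefficient of $x^k$ is $d(0,0,k)+k\,d(1,0,k-1)$, so $d(1,0,k-1)=\frac1{2k}$. The coefficient of $y^k$ similarly gives $d(0,1,k-1)=\frac1{2k}$. As $k\ge2$, the coefficient of $x^{k-1}y$ gives
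$$k^2d(0,0,k)+k\binom k2d(1,0,k-1)+k\,d(0,1,k-1)+\binom k2d(1,1,k-2)=0 .$$
Hence $d(1,1,k-2)=\frac{k^2-1}{k(k-1)}-\frac12=\frac12+\frac1k$, which contradicts $d\le\frac12$.
\end{proof}

For large $k$ we pass to a game without samples. A \emph{profile} is a function $\mu:U\to(0,\infty)$ on a nonempty finite set $U$ of positive values. Its total mass is $|\mu|=\sum_u\mu(u)$. For an integer $m\ge|\mu|$, let $\D_m(\mu)$ be the set of $m$-box instances supported on $U\cup\{0\}$ with $\sum_i\Pr[v_i=u]=\mu(u)$ for all $u\in U$. The \emph{word} of a realization is its sequence of nonzero values.

\begin{definition}\label{def:game}
A \emph{position-free rule} assigns a number $\sigma(w)\ge0$ to each nonempty word $w$ over $U$, so that the numbers of the prefixes of any word sum to at most $1$. On the word $w_1\dots w_r$, it selects $w_j$ with probability $\sigma(w_1\dots w_j)$. The rule is \emph{$\gamma$-good} for $(\mu,m)$ if for every $F\in\D_m(\mu)$,
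$$\E[\text{selected value}]\ge\gamma\,\E[\max_iv_i]\qquad\text{and}\qquad\Pr[\text{nothing is selected}]\ge\gamma .$$
Let $\gamma_m(\mu)$ be the largest $\gamma$ for which a $\gamma$-good rule exists.
\end{definition}

Such a rule can be run online: draw a uniform number from $(0,1]$ and stop when the running sum of $\sigma$ reaches it. Only words of length at most $m$ matter, so $\gamma_m(\mu)$ is the optimum of a linear program in finitely many variables. The optimum is attained by compactness.

\begin{lemma}\label{lem:reduction}
Fix $\mu$, $m\ge|\mu|$ and $\epsilon'>0$. For all large $k$, every algorithm with $\alpha_k(\alg)\ge\alpha$ yields a position-free rule that is $(\alpha-\epsilon')$-good for $(\mu,m)$. If $\alg$ is ordinal, the rule remains $(\alpha-\epsilon')$-good when the elements of $U$ are replaced by any other positive numbers in the same order.
\end{lemma}
\begin{proof}
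Let $\epsilon\in(0,1)$ be small and let $\bar u=\max U$. Take $n$ from Theorem~\ref{thm:ramsey}, with $q\ge(1+1/\epsilon)^{|U|^m}$ colors.

\paragraph{Removing the samples.} Given $F\in\D_n(\mu)$, append one noise box for each $u\in U$, followed by a box that is identically $0$. The noise box of $u$ has value $u$ with probability $p_u$ and $0$ otherwise, where the $p_u$ are drawn independently and uniformly from $[0,\epsilon]$.

The pool contains $X_u+Y_u$ copies of $u$, where $X_u$ come from $F$ and $Y_u$ from the noise box. The $Y_u$ are independent of each other and of the $X_u$, and
$$\Pr[Y_u=j]=\frac1\epsilon\int_0^\epsilon\binom kjp^j(1-p)^{k-j}\,dp=\frac{\Pr[\Bin(k+1,\epsilon)\ge j+1]}{\epsilon(k+1)} .$$
This is nonincreasing in $j\ge0$, so $\delta_{TV}(Y_u,Y_u+1)=\Pr[Y_u=0]\le\frac1{\epsilon k}$.

Let $S_0$ be a pool of the same size, with $\lfloor k\mu(u)\rfloor+Y_u$ copies of each $u$ and zeros otherwise. Its distribution does not depend on $F$. Since $X_u$ has mean $k\mu(u)$ and variance at most $k\mu(u)$, for large $k$ we have
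$$\delta_{TV}(S,S_0)\le\sum_u\frac{\E\big|X_u-\lfloor k\mu(u)\rfloor\big|}{\epsilon k}\le\sum_u\frac{\sqrt{k\mu(u)}+1}{\epsilon k}\le\epsilon .$$

Let $\tau$ be the procedure on $n$ boxes that draws $S_0$ itself and simulates $\alg$ on $v_1,\dots,v_n$. These values are independent of the pool, even after averaging over the $p_u$. By Lemma~\ref{lem:hidden}, on every $F\in\D_n(\mu)$ the procedure $\tau$ selects nothing with probability at least $\alpha-\epsilon$. The noise boxes contribute at most $\epsilon|U|\bar u$ to $\E[\alg]$ and do not decrease the prophet's value. Hence $\tau$ earns at least $\alpha\,\E[\max_iv_i]-\epsilon(|U|+1)\bar u$ on $F$.

\paragraph{Removing the positions.} Consider $I=\{i_1<\dots<i_r\}\subseteq[n]$ with $1\le r\le m$, and $w\in U^r$. Let $\tau_I(w)$ be the probability that $\tau$ selects box $i_r$ when the boxes of $I$ hold $w$ and all others hold $0$. Color $I$ by the vector $(\lfloor\tau_I(w)/\epsilon\rfloor)_{w\in U^r}$, and let $H$ be given by Theorem~\ref{thm:ramsey}. Define
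$$\sigma(w)=\epsilon\lfloor\tau_I(w)/\epsilon\rfloor\qquad\text{for any $I\subseteq H$ with $|I|=|w|$},$$
and set $\sigma=0$ on words longer than $m$. This is a position-free rule, since $\tau$ selects at most one box.

Place any $F\in\D_m(\mu)$ on the boxes of $H$, with zeros elsewhere. In every realization, $\sigma$ selects each nonzero value with a probability that is at most that of $\tau$, and smaller by at most $\epsilon$. So $\sigma$ selects nothing with probability at least $\alpha-\epsilon$, and it earns at least
$$\alpha\,\E[\max_iv_i]-\epsilon(|U|+1+|\mu|)\bar u .$$
Since $\E[\max_iv_i]\ge\bar u(1-e^{-\mu(\bar u)})$, the rule is $(\alpha-C\epsilon)$-good for $C=(|U|+1+|\mu|)/(1-e^{-\mu(\bar u)})$. We take $\epsilon\le\epsilon'/C$.

Finally, an order-preserving change of $U$ affects neither $C$ nor the required size of $k$. For ordinal $\alg$ it does not affect $\tau$ or $\sigma$ either.
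\end{proof}

It remains to find a hard profile. For $\xi\in(0,1)$, let $\mu_\xi$ be the profile on $\{\xi,1\}$ with $\mu_\xi(\xi)=\mu_\xi(1)=1$.

\begin{lemma}\label{lem:game}
For $\xi=\sqrt{e-2}$ it holds that $\limsup_{m\to\infty}\gamma_m(\mu_\xi)\le1/(2e-4\xi)$.
\end{lemma}
\begin{proof}
For now let $\xi\in(0,1)$ be arbitrary, put $\eta=1-\xi$, and take a $\gamma$-good rule for $(\mu_\xi,m)$ with $m\ge3$. Let $s_j$ be the probability that it selects something on the word consisting of $\xi$ followed by $j$ ones. Its expected reward on this word is $s_j-\eta s_0$.

For $1\le r<m$, let $F^{(r)}\in\D_m(\mu_\xi)$ consist of a box with deterministic value $\xi$, then $r$ boxes distributed as $\Ber(1/r)$, and then zeros. The second condition of Definition~\ref{def:game}, applied to $F^{(1)}$ and $F^{(2)}$, gives
\begin{align}
s_1&\le1-\gamma,\label{eq:c1}\\
s_0+2s_1+s_2&\le4(1-\gamma).\label{eq:c2}
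\end{align}
We apply the first condition to $F^{(1)}$ and $F^{(m-1)}$. In the latter, the number of ones tends to a Poisson variable of mean $1$. Using $s_j\le1$ for $j\ge3$, we get
\begin{align}
s_1-\eta s_0&\ge\gamma,\label{eq:c3}\\
\frac{2s_0+2s_1+s_2}{2e}+1-\frac5{2e}-\eta s_0&\ge\gamma\Big(1-\frac\eta e\Big)-\epsilon_m,\label{eq:c4}
\end{align}
where $\epsilon_m\to0$ depends only on $m$.

Multiplying \eqref{eq:c4} by $2e$ and using \eqref{eq:c2} yields
$$(1-2e\eta)s_0+2e-1-4\gamma\ge2\gamma(e-\eta)-2e\epsilon_m .$$
Now set $\xi=\sqrt{e-2}$, so that $2e\eta<0.83$. By \eqref{eq:c1} and \eqref{eq:c3} we have $s_0\le(1-2\gamma)/\eta$. Substituting this and multiplying by $\eta$ gives
$$\xi+2e\eta\epsilon_m\ge\gamma\big(2+(4-2e)\eta-2\eta^2\big)=\gamma\big(4-2e+2e\xi-2\xi^2\big)=\gamma\,\xi\,(2e-4\xi).$$
The lemma follows by letting $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
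Lemma~\ref{lem:reduction} shows that
\begin{equation}\label{eq:upper}
\limsup_{k\to\infty}\alpha_k^*\le\gamma_m(\mu)\qquad\text{for every profile $\mu$ and every $m\ge|\mu|$}.
\end{equation}
With Lemma~\ref{lem:game}, this proves the second statement, as $2e-4\sqrt{e-2}>2.0464$. In particular, only finitely many $k\ge2$ have $\alpha_k^*>0.4887$. Each of them has $\alpha_k^*<\frac12$ by Lemma~\ref{lem:fixed}, which proves the first statement.
\end{proof}

\section{Ordinal Algorithms}\label{sec:ordinal}
We now turn to the positive side. The \emph{two-threshold algorithm} sets $T_H$ to be the $\lceil0.064k\rceil$-th highest sample and $T_L$ to be the $\lceil1.01k\rceil$-th highest. A value has weight $2$ if it exceeds $T_H$, weight $1$ if it lies in $(T_L,T_H]$, and weight $0$ otherwise. The algorithm draws $J\in\{1,2\}$ uniformly, and selects the first value at which the total weight seen so far is at least $J$.

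\begin{theorem}\label{thm:pos}
The two-threshold algorithm satisfies $\alpha_k(\alg)\ge0.463-o(1)$.
\end{theorem}

We will use a standard convexity fact to split a box into independent parts.

\begin{lemma}\label{lem:split}
Let $X_1,\dots,X_r\ge0$ be random variables of which at most one is nonzero. Let $X'_1,\dots,X'_r$ be independent with the same marginals, and let $Z\ge0$ be independent of both families. Then
$$\E\Big[\min\Big(2,Z+\sum_tX_t\Big)\Big]\ge\E\Big[\min\Big(2,Z+\sum_tX'_t\Big)\Big].$$
\end{lemma}
\begin{proof}
Condition on $Z$. The function $\phi(x)=\min(2,Z+x)-\min(2,Z)$ is concave and vanishes at $0$, so it is subadditive. Thus $\E[\phi(\sum_tX_t')]\le\sum_t\E[\phi(X_t)]=\E[\phi(\sum_tX_t)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Condition on the thresholds. Put $y=g(T_H)$ and $\lambda=g(T_L)$, and assume $0<y<\lambda<y+1$. Write $P(x)=\Pr[\max_iv_i>x]$ and
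$$h(z)=\Big(1-\frac yz\Big)\psi(\lambda-z)+\frac yz\,(2-\lambda+z),$$
with $\psi$ as in \eqref{eq:psi}. We prove four claims:
\begin{enumerate}
\item If $x\ge T_H$, then $\Pr[\alg>x]\ge\big(1-\frac{y+\lambda}2\big)P(x)$.
\item If $x\le T_L$, then $\Pr[\alg>x]\ge1-e^{-\lambda}\big(1+\frac{\lambda-y}2\big)$.
\item If $T_L<x<T_H$, then $\Pr[\alg>x]\ge\frac12\min_{z\in[y,\lambda]}h(z)\cdot P(x)$.
\item At $(y,\lambda)=(0.064,1.01)$, each of the three constants above is at least $0.463$.
\end{enumerate}
The three constants are continuous in $(y,\lambda)$. By Lemma~\ref{lem:quantile}, $(y,\lambda)=(0.064,1.01)\pm o(1)$ with probability $1-o(1)$. The claims therefore imply the theorem.

Let $W$ be the total weight of $v_1,\dots,v_n$. Then $\E[W]=y+\lambda$, and the algorithm stops with probability $\frac12\E[\min(2,W)]$.

\paragraph{Proof of Claim 1.} Every box is reached with probability at least $1-\frac12\E[W]$. A value above $T_H$ is selected whenever it is reached. So $\Pr[\alg>x]\ge(1-\frac{y+\lambda}2)g(x)$, and $g(x)\ge P(x)$.

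\paragraph{Proof of Claim 2.} Any selected value exceeds $x$, so it suffices to bound the stopping probability. Assign the weight of each box to one of $r$ parts, chosen uniformly at random. Apply Lemma~\ref{lem:split} box by box to make all parts independent, and let $r\to\infty$. The total weight converges in distribution to $2A+B$, where $A$ and $B$ are independent Poisson variables with means $y$ and $\lambda-y$. Hence
$$\E[\min(2,W)]\ge\E[\min(2,2A+B)]=2-2e^{-\lambda}-(\lambda-y)e^{-\lambda}.$$

\paragraph{Proof of Claim 3.} Let $z=g(x)\in[y,\lambda]$. Let $G$ be the total weight of the values above $x$, and let $L$ be the number of values in $(T_L,x]$. Then $\Pr[G\ge1]=P(x)$ and $\E[L]=\lambda-z<1$.

In each realization, $\min(2,G+L)$ choices of $J$ lead to a selection. A value of weight $1$ is selected for at most one choice of $J$, so at most $\min(2,L)$ choices select a value in $(T_L,x]$. Thus
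$$2\Pr[\alg>x]\ge\E[\min(2,G+L)]-\E[\min(2,L)].$$
No box contributes to both $G$ and $L$ at once. By Lemma~\ref{lem:split}, making $G$ and $L$ independent can only decrease the right-hand side. This gives
\begin{equation}\label{eq:decouple}
2\Pr[\alg>x]\ge\Pr[L\le1]\Pr[G\ge1]+\Pr[L=0]\Pr[G\ge2].
\end{equation}

To bound $\Pr[G\ge2]$, let $p_i=\Pr[v_i>x]$ and $Q_i=\prod_{j\ne i}(1-p_j)$. Since $Q_i\le e^{-(z-p_i)}$, we have $Q_i(1+z-p_i)\le1$. Hence $P(x)=1-(1-p_i)Q_i\ge zQ_i$ for every $i$, and so
$$\Pr[G=1]=\sum_i\Pr[x<v_i\le T_H]\,Q_i\le(z-y)\frac{P(x)}z .$$
It follows that $\Pr[G\ge2]\ge\frac yzP(x)$. By \eqref{eq:decouple},
$$2\Pr[\alg>x]\ge P(x)\Big[\Big(1-\frac yz\Big)\Pr[L\le1]+\frac yz\big(\Pr[L\le1]+\Pr[L=0]\big)\Big]\ge P(x)\,h(z).$$
The last step uses \eqref{eq:psi} and $\Pr[L\le1]+\Pr[L=0]=\E[(2-L)^+]\ge2-\lambda+z$.

\paragraph{Proof of Claim 4.} The first constant equals $0.463$. The second is $1-1.473e^{-1.01}>0.4635$. For the third we show $h(z)\ge0.926$, using that $\psi$ is decreasing and concave on $[0,1]$, with $\psi(0.6)>0.878$ and $\psi(1)>0.7357$.

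If $0.41\le z\le1.01$, then $\lambda-z\le0.6$. Since $\psi\le1$,
$$h(z)\ge\psi(0.6)+\frac yz(1-\lambda+z)\ge0.878+0.064\Big(1-\frac{0.01}{0.41}\Big)>0.94 .$$
If $0.064\le z\le0.41$, then $\psi(1.01-z)\ge0.732+0.355z$, because this inequality holds at $z=0.01$ and at $z=0.41$ and its left side is concave. Therefore
\begin{align*}
z\,(h(z)-0.926)&\ge(z-0.064)(0.732+0.355z)+0.064(0.99+z)-0.926z\\
&=0.355z^2-0.15272z+0.016512 .
\end{align*}
This quadratic is positive, since $0.15272^2<0.0234<4\cdot0.355\cdot0.016512$.
\end{proof}

The next theorem shows that the two-threshold algorithm is within $0.013$ of the best ordinal algorithm.

\begin{theorem}\label{thm:neg}
Every ordinal algorithm satisfies $\alpha_k(\alg)\le\frac e{e+3}+o(1)$.
\end{theorem}
\begin{proof}
Fix $m\ge3$ and $\epsilon'>0$, let $k$ be large, and put $\gamma=\alpha_k(\alg)-\epsilon'$. By Lemma~\ref{lem:reduction}, a single rule is $\gamma$-good for $(\mu_\xi,m)$ for all $\xi\in(0,1)$. Hence the same numbers $s_j$ satisfy \eqref{eq:c1}, \eqref{eq:c3} and \eqref{eq:c4} for all $\eta\in(0,1)$.

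Letting $\eta\to1$ in \eqref{eq:c3} and using \eqref{eq:c1} gives $s_0+s_1\le2s_1-\gamma\le2-3\gamma$. Letting $\eta\to0$ in \eqref{eq:c4} and using $s_2\le1$ then gives
$$\gamma-\epsilon_m\le\frac{2-3\gamma}e+1-\frac2e=1-\frac{3\gamma}e .$$
Thus $\gamma\le\frac e{e+3}(1+\epsilon_m)$, where $m$ and $\epsilon'$ were arbitrary.
\end{proof}

\section{The Optimal Ratio in the Limit}\label{sec:limit}
In this section we show that \eqref{eq:upper} is tight. Define
$$\gamma^*=\inf_{\mu,\ m\ge|\mu|}\gamma_m(\mu).$$
For an integer $N\ge2$, let $\mathcal M_N$ be the finite set of profiles whose values lie in $(0,1]$, whose values and masses are multiples of $N^{-2}$, and whose total mass is at most $N$. Let $m_N=2N^4+1$ and $\gamma^{(N)}=\min_{\mu\in\mathcal M_N}\gamma_{m_N}(\mu)$.

\begin{theorem}\label{thm:limit}
It holds that $\lim_{k\to\infty}\alpha_k^*=\gamma^*$. Moreover, $\gamma^{(N)}-\frac{28}N\le\gamma^*\le\gamma^{(N)}$ for every $N\ge2$.
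\end{theorem}

The first step is to show that $m_N$ boxes can imitate any number of boxes.

\begin{lemma}\label{lem:merge}
Let $\mu\in\mathcal M_N$ have value set $U$. Let $\tilde F$ be an instance on $U\cup\{0\}$, with any number of boxes, such that $\sum_u\big|\sum_i\Pr[\tilde v_i=u]-\mu(u)\big|\le N^{-2}$. Then there is $F'\in\D_{m_N}(\mu)$ such that the words of $\tilde F$ and $F'$ are within total variation distance $2N^{-2}$.
\end{lemma}
\begin{proof}
If $u$ has too much mass, erase each of its occurrences independently with a suitable probability. If it has too little, append a box carrying the missing mass. The profile is now exactly $\mu$, and the word has changed with probability at most $N^{-2}$.

The mass of a box is its probability of being nonzero. Start with one block per box, and merge two adjacent blocks as long as some such pair has combined mass at most $N^{-3}$. At the end every adjacent pair has mass above $N^{-3}$, so there are at most $2N^4+1$ blocks. Replace each block of several boxes by one box, in which the probability of each $u\in U$ is the sum of its probabilities in the block.

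Consider such a block, of mass $\theta\le N^{-3}$. The replacement can increase only the probabilities of one-letter words. Their total probability rises from at least $\theta(1-\theta)$ to $\theta$, so the word of the block moves by at most $\theta^2$ in total variation. Summing over blocks gives at most $N^{-3}|\mu|\le N^{-2}$. Finally, pad with zero boxes.
\end{proof}

\begin{lemma}\label{lem:alg}
For every $N\ge2$ there is an algorithm with $\alpha_k(\alg)\ge\gamma^{(N)}-\frac{28}N-o(1)$.
\end{lemma}
\begin{proof}
Write $\gamma=\gamma^{(N)}$. We may assume $\gamma\ge28/N$.

\paragraph{The algorithm.} For $j=1,\dots,N^3$, let $T_j$ be the $\lceil jk/N^2\rceil$-th highest sample. Put $T_0=\infty$ and $T=T_N$. Call $(T_j,T_{j-1}]$ \emph{zone $j$}, and let $u_j$ be the largest multiple of $N^{-2}$ in $[0,1]$ with $u_jT\le T_j$. The \emph{label} $\tilde v_i$ of $v_i$ is $u_j$ if $v_i$ lies in zone $j$, and $0$ if $v_i$ lies in no zone.

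Define $\mu\in\mathcal M_N$ by $\mu(u)=|\{j:u_j=u\}|/N^2$ on the positive labels, and take a $\gamma$-good rule $\sigma$ for $(\mu,m_N)$. The algorithm runs $\sigma$ on the labels. It selects the first value that is chosen by $\sigma$ or exceeds $T$.

\paragraph{The behavior of $\sigma$.} By Lemma~\ref{lem:quantile}, with probability $1-o(1)$ we have $|g(T_j)-j/N^2|\le k^{-1/3}$ for all $j$. Fix a pool with this property. For large $k$, the labels satisfy the hypothesis of Lemma~\ref{lem:merge}. Let $\tilde V\in[0,1]$ be the label that $\sigma$ selects when run on its own, or $0$ if there is none. Then
\begin{equation}\label{eq:transfer}
\Pr[\sigma\text{ selects nothing}]\ge\gamma-2N^{-2},\qquad \E[\tilde V]\ge\gamma\,\E[\max_i\tilde v_i]-4N^{-2}.
\end{equation}
Put $M=\max_iv_i$. We compare $\alg$ with $M$ separately above and below $T$.

\paragraph{Above $T$.} By \eqref{eq:transfer}, each box is reached with probability at least $\gamma-2N^{-2}-g(T)\ge\gamma-\frac{28}N$. Hence
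\begin{equation}\label{eq:above}
\E[(\alg-T)^+]\ge\Big(\gamma-\frac{28}N\Big)\sum_i\E[(v_i-T)^+]\ge\Big(\gamma-\frac{28}N\Big)\E[(M-T)^+].
\end{equation}

\paragraph{Below $T$.} We always have $\min(\alg,T)\ge T\tilde V$. Indeed, the algorithm either stops at a value above $T$, or acts as $\sigma$ does, and $T\tilde v_i\le\min(v_i,T)$ for all $i$.

To compare the labels with the values, let $\hat v_i=\min(T_j,T)$ if $v_i$ lies in zone $j$, and $\hat v_i=0$ if it lies in no zone. Then $T\tilde v_i\ge\hat v_i-TN^{-2}$. Fix $x\in[0,T)$ and consider the event $\max_i\hat v_i\le x<M$.
\begin{itemize}
\item If $T_j\le x<T_{j-1}$ for some $j$, the event requires a value in zone $j$. This has probability at most $2N^{-2}$.
\item If $x<T_{N^3}$, the event requires that no value exceeds $T_{N^3}$. This has probability at most $e^{-(N-1)}\le2N^{-2}$.
\end{itemize}
Integrating over $x$ gives $T\,\E[\max_i\tilde v_i]\ge\E[\min(M,T)]-3TN^{-2}$. Also, $g(T)\ge\frac1{2N}$ implies $\E[\min(M,T)]\ge T(1-e^{-1/(2N)})\ge\frac T{4N}$. With \eqref{eq:transfer}, we obtain
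\begin{equation}\label{eq:below}
\E[\min(\alg,T)]\ge\gamma\,\E[\min(M,T)]-7TN^{-2}\ge\Big(\gamma-\frac{28}N\Big)\E[\min(M,T)].
\end{equation}
Adding \eqref{eq:above} and \eqref{eq:below} and averaging over the pool proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Lemma~\ref{lem:alg} and \eqref{eq:upper}, for every $N\ge2$,
$$\gamma^{(N)}-\frac{28}N\le\liminf_{k\to\infty}\alpha_k^*\le\limsup_{k\to\infty}\alpha_k^*\le\gamma^*\le\gamma^{(N)} .$$
The two ends differ by $28/N$, so letting $N\to\infty$ completes the proof.
\end{proof}

For $\mu\in\mathcal M_N$ and rational $r$, the statement $\gamma_{m_N}(\mu)\ge r$ is a first-order sentence about finitely many real variables, so it is decidable \citep{Tarski51}. Theorem~\ref{thm:limit} therefore makes $\gamma^*$ computable to any precision, although the programs involved are far too large to solve in practice. Theorems~\ref{thm:hard} and~\ref{thm:pos} place $\gamma^*$ in $[0.463,\,0.4887)$. Its numerical value within this interval remains open, as does an explicit value of the constant $c$ that covers all $k\ge2$.

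\end{document}
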